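\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\bE}{\mathbb E}
\newcommand{\Et}{\mathbb E^\tau}
\newcommand{\bP}{\mathbb P}
\newcommand{\he}{\mathcal{HE}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Hilb}{X^{[2]}_B}
\newcommand{\Lam}{\Lambda_2(\omega)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Weighted Hodge bundles and the stable hyperelliptic locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ran's theorem that the closure of the hyperelliptic locus, together with a simple residual scheme, is the degeneracy scheme of a modified Brill-Noether map over a blowup of the degree-2 relative Hilbert scheme. The modification rescales differentials on each component of a curve according to its distance from the given subscheme. One application of duality and a count of parameters then handle all stable curves at once. The Chern character of the modified Hodge bundle comes out in closed form.
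\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The goal of this paper is a short proof of the following theorem of Z.~Ran \cite{R1}.

\begin{mainthm}[First approximation]
Let $X/B$ be a versal family of stable curves of genus $g\geq3$. On an explicit birational model of the relative symmetric square there is a map of vector bundles which degenerates exactly along the closure of the hyperelliptic locus, reduced and of the expected dimension, and along an explicit excess locus whose contribution can be computed. This yields a formula for the class of the stable hyperelliptic locus in the tautological ring.
\end{mainthm}

Over smooth curves, the divisors that move in a $g^1_2$ form the degeneracy scheme of the Brill-Noether map $\bE\to\Lam$, which restricts differentials to subschemes of length 2. On a reducible curve many differentials vanish on whole components, and the map degenerates far too often. Ran repairs this by modifying $\bE$ at every separating node and every separating pair of nodes. His proof treats in turn single nodes, pairs, disjoint collections and separating cycles, and rests on two companion papers, on sepcanonical systems \cite{R2} and echelon modifications \cite{R3}. It is the only earlier proof known to us. Esteves \cite{E} treats genus 3 by twisting and the Porteous formula. Faber and Pandharipande \cite{FP} had shown by Gromov-Witten theory that the class is tautological, without exhibiting a degeneracy locus. Related descriptions of hyperelliptic nodal curves are in \cite{AAP,S}.

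We use a single rule in place of the case distinctions. Give each component $v$ of a curve a \emph{weight} $\tau_v$, namely the product of the smoothing parameters along a shortest path from the subscheme to $v$, where a node cutting off a tail counts twice. Then allow the differentials $\alpha$ such that $\tau_v\alpha$ is regular on $v$ for every $v$. The outcome is as follows (precise statements are Propositions \ref{free} and \ref{elem} and Theorems \ref{main}, \ref{class} and \ref{taut}).

\begin{mainthm}[Second approximation]
There are a smooth blowup $Y$ of the relative Hilbert scheme $\Hilb$, a vector bundle $\Et$ on $Y$ obtained from $\bE$ by successive elementary modifications along boundary divisors, and an extension
\[\phi^\tau:\Et\to\Lam\]
of the Brill-Noether map, whose degeneracy scheme is the schematic union of the lifted hyperelliptic locus and the locus $R$ of subschemes supported at a separating node. The excess Porteous formula expresses the class of the former by tautological classes.
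\end{mainthm}

Elementary modifications are echelon modifications of length one, so this is the second form of Ran's Main Theorem. Our $Y$ and $\Et$ are in general not his azimuthal ones, and we neither use nor reprove his comparison of the latter with sepcanonical systems.

Two things make the proof short. First, the fibre of $\Et$ has a uniform description on every stable curve. Second, we never have to smooth a degenerate point, because it suffices to show that such points on the boundary depend on fewer than $2g$ parameters.

Several ingredients are borrowed. The double twist at a tail, the locus $R$ with its normal form and excess term, and the role of the ratio of smoothing parameters at a separating pair are Ran's. Products of smoothing parameters along paths appear in Hu and Li \cite{HL}, and ordering components by distance is the radial alignment of \cite{RSW}. Condition (G) in \S\ref{interp} is the global residue condition of \cite{BCGGM}. Limits of rescaled canonical systems are studied in \cite{EM,AEG}. The curve of \S\ref{cartier} is a standard semistable modification \cite{K,EP}, and the double covers that we count are essentially the admissible covers of \cite{HM}. What we need of these ideas is proved below.

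Part 1 determines the degeneracy scheme and Part 2 computes its class. We work over $\mathbb C$, with rational Chow groups, and make local computations in analytic charts. Versal means that $B\to\Mbar_g$ is smooth. Everything pulls back under such maps, so we take $B=\Mbar_g$. The resulting formula on $\Mbar_g$ can of course be pulled back to the base of any family.

\part{The degeneracy scheme}

After recalling the smooth case in \S\ref{smooth}, we construct $Y$ in \S\ref{hilb} and $\Et$ in \S\ref{modif}. The boundary is analyzed in \S\ref{boundary}.

\section{Smooth hyperelliptics: a reminder}\label{smooth}

Write $\mathbb D(\phi)$ for the scheme defined by the $2\times2$ minors of a map $\phi$ from a bundle of rank $g$ to one of rank 2. On a smooth variety, every component of $\mathbb D(\phi)$ has codimension at most $g-1$. If equality always holds, then $\mathbb D(\phi)$ is Cohen-Macaulay \cite[Thm.~14.4]{F}.

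\begin{lem}\label{interior}
Over the locus of smooth curves, $\mathbb D(\bE\to\Lam)$ is smooth of dimension $2g$.
\end{lem}

\begin{proof}
The map has rank at least 1 everywhere. By duality, a family of pairs $(C,D)$ over a local Artin scheme $T$ lies in the degeneracy scheme exactly when $\pi_*\cO(D)$ is free of rank 2 and commutes with base change. This says that $C$ is a double cover $y^2=F(x)$ of $\bP^1_T$, with $D$ the fibre over $x=0$. Such a family extends over any thickening of $T$ by lifting the coefficients of $F$. The dimension is $(2g+2)+1-3$.
\end{proof}

\section{The Hilbert scheme and its blowup}\label{hilb}

\subsection{Making the subscheme Cartier}\label{cartier}
Let $z$ be the universal subscheme over $\Hilb$, and consider a node $xy=t$ of $X/B$. Near a subscheme having length 1 at the node, $z$ is given there by
\[x=s,\qquad y=u,\qquad t=su.\]
If the length is 2, we may assume that $1,x$ is a basis of $\cO_z$. Expressing $x^2$ and $y$ in this basis and imposing $xy=t$ gives
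\begin{equation}\label{chart}
x^2-\sigma x+s=0,\qquad y=u(\sigma-x),\qquad t=su.
\end{equation}
Thus $\Hilb$ is smooth of dimension $3g-1$, with $s,u$, respectively $\sigma,s,u$, replacing $t$ in a coordinate system.

In both cases the two generators of $I_z$ have ratio $\pm u/x$. So $I_z\simeq(x,u)$ and $I_z^\vee\simeq(y,u)$. Let $\pi:\cC\to\Hilb$ be obtained from the pullback of $X$ by blowing up the rank-1 sheaf $I_z^\vee$, that is, locally, the ideal $(y,u)$. The two charts are
\[xy'=s\quad(y'=y/u),\qquad x'y=u\quad(x'=u/y).\]
So $\cC$ is a family of nodal curves, with a rational \emph{bridge} inserted where $s=u=0$. The proper transform $D$ of $z$ is given by $y'=1$ in the first case and by $x+y'=\sigma$ in the second. It is a relative Cartier divisor, isomorphic to $z$, of degree 1 on each bridge. The dualizing sheaf $\omega$ of $\cC$ is pulled back from $X$, hence
\[\bE=\pi_*\omega,\qquad\Lam=\pi_*(\omega|_D).\]

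From now on curves are fibres $C$ of $\cC$, and $xy=t_e$ is the equation of $\cC$ at a node $e$. The $t_e$ are part of a coordinate system on $\Hilb$, and their product defines the boundary. Either $D$ avoids the nodes of $C$, or it is given near one of them by $x+y=\sigma$. If that node is separating, then $\sigma=t_e=0$ defines the locus $R$ of subschemes supported at a separating node of $X$.

\subsection{The path blowup}
Let $C_v$ be the components of the normalization of $C$. Call $v$ a \emph{root} if $C_v$ meets $D$. A \emph{tail} is a side of a separating node that is disjoint from $D$. Put $m_e=t_e^2$ if $e$ cuts off a tail, and $m_e=t_e$ otherwise. Let $I_v$ be the ideal generated by the products $\prod m_e$ along paths in the dual graph from a root to $v$. For a root, $I_v=(1)$.

At a nearby point of $\Hilb$, the edges with $t_e\neq0$ are contracted, and $I_v$ localizes to the ideal of the image of $v$. The positive integers $d_v=\deg\omega(D)|_{C_v}$ add up under contraction. Therefore
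\[\mathcal I=\prod_{v,w}(I_v+I_w)^{d_vd_w}\]
is a globally defined ideal, locally generated by monomials in the $t_e$.

Blow up the boundary strata in order of dimension, so that the boundary components become smooth. Then blow up strata until $\mathcal I$ is invertible, as Goward's algorithm \cite{G} does for any monomial ideal. Call the result $Y$. We keep the names $\cC,D,R$ for the pullbacks to $Y$. Locally $Y\to\Hilb$ is a toric modification in the coordinates $t_e$.

On $Y$ every $I_v+I_w$ is invertible. Hence near any point the $I_v$ have generators $\tau_v$, the \emph{weights}, which are totally ordered by divisibility. We take them to be monomials in local equations of the boundary components.

\section{Modifying Brill-Noether: weights}\label{modif}

Fix a point $q\in Y$, with local ring $(A,\mathfrak m)$ and fibre $C$. At a node $e$, let $x$ be the coordinate on $C_v$ and $y$ the one on $C_w$, labelled so that $\rho_e=\tau_w/\tau_v$ lies in $A$. Then $\rho_e$ divides $m_e$, and we set
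\[c_e=(m_e/\rho_e)(q)\in\mathbb C.\]
If $w$ is not a root, then $I_w=\sum m_eI_v$, summed over the edges $e=vw$. As $A$ is local, this principal ideal equals one of the summands. Thus:
\begin{equation}\label{geodesic}
\text{every non-root is joined to a component of smaller weight by a node with }c_e\neq0.
\end{equation}
At a tail node, $w$ is on the tail and $c_e\ne0$.

\subsection{Construction}
Let $\cL$ be the sheaf of rational sections $\alpha$ of $\omega$ such that $\tau_v\alpha$ is regular near the non-nodal points of $C_v$, for all $v$ and all fibres. It contains $\omega$. Near a node its sections are the series
\begin{equation}\label{series}
\alpha=\frac1{\tau_v}\sum_{i\geq0}a_ix^i\,\frac{dx}x+\frac1{\tau_w}\sum_{j\geq1}b_jy^j\,\frac{dy}y,
\qquad a_i,b_j\in A,\quad\rho_e\mid t_eb_1.
\end{equation}
Indeed, $\tau_w\alpha$ is regular because $\cC$ is normal, and one reads off the conditions by substituting $y=t_e/x$. The condition on $b_1$ is vacuous except at tail nodes. It follows that $\cL$ is coherent and flat over $Y$. Since roots have weight 1, we have $\cL=\omega$ near $D$. So we may define
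\[\Et=\pi_*\cL,\qquad\phi^\tau:\Et\to\pi_*(\cL|_D)=\Lam.\]

\subsection{Interpretation}\label{interp}
Put $\alpha_v=\tau_v\alpha|_{C_v}$. By \eqref{series}, a section of $\cL|_C$ is a collection of meromorphic forms $\alpha_v$, regular off the nodes, subject to the following condition at each node.
\begin{itemize}
\item[(N1)] If $\rho_e=1$, then $\alpha_v,\alpha_w$ have at most simple poles, with opposite residues.
\item[(N2)] If $\rho_e\neq1$ and $e$ is not a tail node, then
\[\alpha_w=(b_1+O(y))\,dy,\qquad\alpha_v=(-c_eb_1x^{-2}+O(x^{-1}))\,dx.\]
\item[(N3)] If $e$ is a tail node, then
\[\alpha_w=(b_2y+O(y^2))\,dy,\qquad\alpha_v=(-c_eb_2x^{-3}+O(x^{-2}))\,dx.\]
\end{itemize}

Not all such sections extend to nearby fibres. To say which do, define the \emph{core} $K_Z$ of a connected subcurve $Z$ to be the union of its components of least weight. The \emph{children} of $Z$ are the connected components of $\overline{Z\setminus K_Z}$. The \emph{clusters} are $C$, its children, their children, and so on. A cluster meets the rest of $C$ only in components of smaller weight. A tail attached to $K_Z$ is a child of $Z$, and its core is the component through its node. For a child $Z'$ of $Z$, consider the condition:
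\begin{itemize}
\item[(G)] the residues of the forms on $K_Z$ at the points of $K_Z\cap Z'$ add up to zero.
\end{itemize}

For a cluster $Z$, let $U_Z$ be the space of collections $(\alpha_v)$ on the components of $Z$ which satisfy (N1)--(N3) at the nodes of $Z$, are regular at its other points, and satisfy (G) for every cluster $Z'\subsetneq Z$. If $Z$ is a tail, let $U^0_Z\subset U_Z$ be the subspace vanishing at its attaching point. Otherwise put $U_Z^0=U_Z$.

If $q\in R$, call the two sides $Z_1,Z_2$ of the node supporting $D$ the \emph{halves} of $C$, and count them among the clusters. By (G) and the residue theorem, elements of $U_C$ have no residue at this node. So $U_C=U_{Z_1}\oplus U_{Z_2}$.

Finally, form a connected curve $\widehat K_Z$ from $K_Z$ as follows. For each child that is a tail, pinch its attaching point to an ordinary cusp. For each other child, glue its attaching points transversally to a single point. By Rosenlicht's description, $H^0(\omega_{\widehat K_Z})$ consists of the sections of $\omega_{K_Z}$ with at most double poles at tails and simple poles at the other children, subject to (G). Hence we have an exact sequence
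\begin{equation}\label{sequence}
0\to H^0(\omega_{\widehat K_Z})\to U_Z\to\bigoplus_{Z'\text{ child of }Z}U^0_{Z'}\to0.
\end{equation}
The last map is onto because the leading polar terms required by (N2) and (N3) can be realized, on each $C_v$, by a form with no other polar terms and in particular no residues.

\begin{lem}\label{dimension}
\textup{(i)} If $Z$ is a tail or a half, some element of $U_Z$ is nonzero at the attaching point.

\textup{(ii)} For every cluster, $\dim U_Z$ is the arithmetic genus $g(Z)$.
\end{lem}

\begin{proof}
(i) Let $C_w$ contain the attaching point. If it has positive genus, use a holomorphic form on it. Otherwise choose another node $e$ on $C_w$. If $e$ is nonseparating, a circuit through $e$ gives a section of $\omega_Z$ with exactly two simple poles on $C_w$, and its restriction to $K_Z$ lies in $H^0(\omega_{\widehat K_Z})$. If $e$ is separating, it cuts off a tail, and we use the form on $C_w$ with just a double pole at $e$. In either case we have a form on $\bP^1$ with polar divisor of degree 2, and such a form has no zeros.

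(ii) If $k$ of the children are tails, comparing Euler characteristics gives $g(\widehat K_Z)=g(Z)-\sum g(Z')+k$. By (i) and induction, $\sum\dim U^0_{Z'}=\sum g(Z')-k$. Now apply \eqref{sequence}.
\end{proof}

\subsection{Local freeness}
Let $V=\bigoplus_v\tau_v^{-1}A\,[v]$, and let $V'\subset V$ be generated by the elements $\tau_v^{-1}([w]-[v])$, one for each node. Choose a spanning tree of the dual graph greedily, taking edges in decreasing order of $\tau_v$. Every other edge closes a circuit with edges of at least its own weight, so its generator is redundant. Hence $V'$ is free, of rank one less than $V$.

\begin{prop}\label{free}
The sheaf $\Et$ is locally free of rank $g$, and restriction to $C$ identifies its fibre at $q$ with $U_C$. Moreover $(R^1\pi_*\cL)_q\simeq V/V'$.
\end{prop}

\begin{proof}
Let $P$ be a sum of disjoint local sections through smooth points, meeting every component, and so numerous that $H^1(\cL(P)|_C)=0$. The cohomology of $\cL$ is computed, compatibly with base change, by the complex of free $A$-modules
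\[F^0=\pi_*\cL(P)\to F^1=\pi_*(\cL(P)/\cL),\qquad\operatorname{rk}F^0-\operatorname{rk}F^1=g-1.\]
Adding up residues on each component gives a surjection $\res:F^1\to V$. Cut a nearby smooth fibre along its vanishing cycles and apply the residue theorem to each piece. With $a_0(e)$ as in \eqref{series}, we get
\begin{equation}\label{stokes}
\res\alpha=\sum_ea_0(e)\,\tau_v^{-1}([w]-[v])\qquad(\alpha\in F^0).
\end{equation}
So $F^0$ maps into $F'=\res^{-1}(V')$, which is free of rank $\operatorname{rk}F^0-g$.

Suppose $\alpha\in F^0$ maps into $\mathfrak mF'$. Then $\alpha|_C$ has no poles along $P$. Let $Z'$ be a child of $Z$, and let $\tau$ be the weight of $K_Z$. The functional on $V$ given by $\tau$ times the sum of the coordinates belonging to $Z'$ maps $V'$ into $A$. Applied to \eqref{stokes}, it gives
\[\sum_ea_0(e)\,\tau/\tau_v\in\mathfrak m,\]
summed over the nodes joining $Z'$ to the rest of $C$. Here $\tau/\tau_v$ is 1 if $v$ is in $K_Z$, and lies in $\mathfrak m$ otherwise. So $\alpha|_C$ satisfies (G).

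Thus the kernel of $F^0/\mathfrak mF^0\to F'/\mathfrak mF'$ lies in $U_C$, which has dimension $g$. By the ranks, this map is onto and its kernel is $U_C$. Hence $F^0\to F'$ is onto, with free kernel $\Et_q$, and $(R^1\pi_*\cL)_q=F^1/F'=V/V'$.
\end{proof}

The next statement is part of the Main Theorem but is not used later.

\begin{prop}\label{elem}
$\Et$ is obtained from $\bE$ by successive elementary modifications along components of the boundary of $Y$.
\end{prop}

\begin{proof}
Consider the exponents $n$ with which the boundary components occur in the weights. Starting from the weights 1, and treating one component at a time, run through the exponents $\min(\lfloor n/2\rfloor,j)$ for $j=0,1,\dots$. When this is done for all components, run in the same way through $\lfloor n/2\rfloor+\min(\lceil n/2\rceil,j)$. These functions of $n$ are nondecreasing, with increments at most 1. So the intermediate weights are totally ordered and satisfy $\rho_e\mid t_e$, except that in the second round tail nodes satisfy $t_e\mid\rho_e\mid t_e^2$.

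The proof of Proposition \ref{free} applies to these weights, provided tails with $\rho_e\mid t_e$ are treated as non-tails. The one addition is in Lemma \ref{dimension}(i), needed only in the second round, when $e$ cuts off such a tail $Z'$. Then $c_e=(t_e/\rho_e)(q)\neq0$. By induction some element of $U_{Z'}$ is nonzero at $e$, and its lift in \eqref{sequence} supplies the form with a double pole.

We obtain a chain of vector bundles from $\bE$ to $\Et$ with steps $E\subset E'\subset E(\Delta)$, where $\Delta$ is a smooth divisor. Each $E'/E$ has projective dimension at most 1 on $Y$. By the Auslander-Buchsbaum formula it is locally free on $\Delta$.
\end{proof}

\subsection{Local form along $R$}\label{localform}
Let $q\in R$, so that $D$ is given by $x+y=\sigma$ at a separating node $xy=t$. The vanishing cycle is null-homologous, so a section $\alpha$ of $\Et$ has $a_0=0$ in \eqref{series}. On $D$ we have $x^i=p_ix-tp_{i-1}$ for $i\ge1$, and likewise for $y$, where
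\[p_0=0,\qquad p_1=1,\qquad p_{i+1}=\sigma p_i-tp_{i-1}.\]
Substituting $y=\sigma-x$ gives
\begin{equation}\label{normal}
\phi^\tau(\alpha)=\big(\kappa(\alpha)\,x+\sigma\mu(\alpha)+t\nu(\alpha)\big)\,\frac{dx}x,
\end{equation}
with linear forms $\kappa,\mu,\nu$ on $\Et$ satisfying
\[\kappa\equiv a_1+b_1,\qquad\mu\equiv-b_1,\qquad\nu\equiv b_2-a_2\pmod{\sigma,t}.\]
By Lemma \ref{dimension}(i), $a_1$ and $b_1$ are independent on $U_{Z_1}\oplus U_{Z_2}$. Choose a basis of $\Et$ for which $\kappa,\mu$ are the first two coordinates, and let $\nu_i$ be the values of $\nu$ on it. Then the ideal of $\mathbb D(\phi^\tau)$ is
\begin{equation}\label{ideal}
(\sigma+t\nu_2,\ t\nu_3,\dots,t\nu_g).
\end{equation}
Near $q$, let $W$ be the scheme $\sigma+t\nu_2=\nu_3=\dots=\nu_g=0$. Off $R$ it coincides with $\mathbb D(\phi^\tau)$, and we put $W=\mathbb D(\phi^\tau)$ on all of $Y\setminus R$.

\section{Degeneracy at the boundary}\label{boundary}

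\subsection{Double covers}
We attach a divisor $\zeta$ of degree 2 to a cluster $Z$ in three cases:
\begin{itemize}
\item[(a)] $Z=C$, $q\notin R$, and $\zeta=D$;
\item[(b)] $Z$ meets the rest of $C$ in exactly two points, and $\zeta$ is their sum;
\item[(c)] $Z$ is a tail or a half, and $\zeta$ is twice its attaching point.
\end{itemize}
Call such a $Z$ \emph{special} if there is a polar part $\xi\in H^0(\cO_\zeta(\zeta))$, nonzero on $K_Z$, with $\sum\Res(\xi\alpha)=0$ for all $\alpha\in U_Z$.

If $q\in W\setminus R$, then $U_C\to H^0(\omega|_D)$ is not onto, so $C$ is special. If $q\in W\cap R$, then $b_2-a_2$ is a combination of $a_1$ and $b_1$ on $U_{Z_1}\oplus U_{Z_2}$, so both halves are special.

\begin{lem}\label{cover}
Let $Z$ be special. Then $\zeta$ lies on $K_Z$, and $\xi$ is the polar part of a finite map $f:K_Z\to\bP^1$ of degree $2$ with $f^*(\infty)=\zeta$. Each child of $Z$ meets the rest of $C$ exactly along a fibre of $f$, and is special.
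\end{lem}

\begin{proof}
By \eqref{sequence}, $\xi$ is orthogonal to $H^0(\omega_{\widehat K_Z})$. By Serre duality, its restriction to $K_Z$ is the polar part of a meromorphic function $f$ on $\widehat K_Z$. Thus $f$ extends to $Z$ by a constant on each child, and $df=0$ wherever a tail is attached.

We claim that the polar divisor of $f$ is all of $\zeta$. Suppose first that $\zeta=D$ is supported at a nonseparating node, so that $f=h/(x+y)$ there. If $h$ vanished at the node, $f$ would be regular on the connected curve obtained by normalizing that node. It would then be constant, contradicting $\xi\neq0$. So $f$ has a pole on both branches.

In the remaining cases $\zeta$ consists of smooth points of $Z$, and we must exclude that $f$ has just one simple pole, on $C_v$ say. Then $f$ maps $C_v$ isomorphically to $\bP^1$ and is constant on the other components. Hence every node of $Z$ on $C_v$ separates $Z$. The part beyond such a node must meet $\zeta$, for otherwise it is a tail, while $df$ has no zeros on $C_v$. So the points of $C_v$ that are nodes of $C$ or lie in $\zeta$ number at most two, and at most one in case (c). But a rational component has at least three nodes unless it is a bridge, and a bridge has two nodes and meets $D$. This is a contradiction in all three cases, and the claim follows.

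Every component of $K_Z$ meets $\zeta$, either because it is a root or by \eqref{geodesic}. So $f$ is finite of degree 2. As $\zeta$ lies on $K_Z$, a child $Z'$ is attached only to $K_Z$, and within one fibre of $f$. If it is attached at one point, it is a tail, and there $f'=0$ and $f''\neq0$. Otherwise it is attached at two points, where $f'\neq0$.

Lift any element of $U^0_{Z'}$ to $\alpha\in U_Z$ as in \eqref{sequence}, with zero on the other children and only the leading polar terms on $K_Z$. Apply the residue theorem to $f\alpha$ on $K_Z$. The residues along $\zeta$ add up to zero by hypothesis. By (N2) and (N3), what remains says that $U^0_{Z'}$ is orthogonal to
\begin{equation}\label{transport}
\xi'=\Big(\frac{c_ef'(e)}{y_e},\ \frac{c_{e'}f'(e')}{y_{e'}}\Big)
\qquad\text{or}\qquad\xi'=\frac{c_ef''(e)}{2y_e^2},
\end{equation}
according as $Z'$ is attached at two nodes $e,e'$ or at one node $e$. By \eqref{geodesic}, $\xi'$ is nonzero on $K_{Z'}$. For a tail, adding a multiple of $1/y_e$ makes $\xi'$ orthogonal to all of $U_{Z'}$. So $Z'$ is special.
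\end{proof}

\subsection{Counting parameters}

\begin{lem}\label{count}
The intersection of $W$ with the boundary of $Y$ has dimension at most $2g-1$.
\end{lem}

\begin{proof}
Let $q$ lie in this intersection. Apply Lemma \ref{cover} repeatedly, starting from $C$ or from its two halves. This displays $C$ as a tree of cores, each a double cover of $\bP^1$, glued along fibres. Suppose that $r$ of the gluings are at one node, that $k$ are at two nodes, and that the cores themselves have $n$ nodes in all. There are $1+r+k$ cores $K$. Their genera $g_K=1-\chi(\cO_K)$ add up to $g-k$.

Up to finitely many choices, $C$ is determined by $\sum(2g_K+2)-n$ branch values and the $2k$ values of the unramified gluing fibres, modulo $\mathrm{PGL}_2$ on each line. The divisor $D$ adds one parameter: a fibre of the first cover or, if $q\in R$, a tangent direction at the node. These data have finitely many automorphisms, since $(C,D)$ does. So they depend on at most
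\[2(g-k)+2(1+r+k)-n+2k-3(1+r+k)+1=2g-(n+r+k)\]
parameters. They determine the image of $q$ in $\Hilb$.

The curve $C$ has $n+r+2k\geq1$ nodes. So the fibre of the toric map $Y\to\Hilb$ through $q$ is a finite union of torus orbits of dimension at most $n+r+2k-1$. Consider a child attached at two nodes $e,e'$. Lemma \ref{cover}, applied to that child, shows that both nodes lie on its core and that both entries of $\xi'$ in \eqref{transport} are nonzero. Hence $\rho_e=\rho_{e'}$, and $t_e/t_{e'}$ is a unit at $q$, with value $c_e/c_{e'}$. By \eqref{transport}, this value is determined by the two adjacent covers.

The $k$ pairs of nodes are disjoint, so we have fixed the values of $k$ independent characters on the orbit of $q$. At most $n+r+k-1$ parameters remain, for a total of at most $2g-1$.
\end{proof}

\subsection{Main result}
Let $\he^2\subset Y$ be the closure, with its reduced structure, of the locus of hyperelliptic divisors on smooth curves. It has the expected codimension $g-1$.

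\begin{thm}\label{main}
We have $\mathbb D(\phi^\tau)=\he^2\cup R$ as schemes.
\end{thm}

\begin{proof}
Every component of $W$ has codimension at most $g-1$, hence dimension at least $2g$. By Lemma \ref{count}, none lies in the boundary. By Lemma \ref{interior}, $W$ is therefore generically reduced and of pure codimension $g-1$. It is determinantal off $R$ and a complete intersection near $R$. So it is Cohen-Macaulay, hence reduced, and $W=\he^2$.

Near $R$, the function $t$ is then a nonzerodivisor on $W$. Consequently the ideal \eqref{ideal} is the intersection of the ideal of $W$ with $(\sigma+t\nu_2,t)$, which is the ideal of $R$.
\end{proof}

In particular, Lemma \ref{cover} and \eqref{transport} describe the boundary points of $\he^2$.

\part{Enumeration}

In \S\ref{excess} we subtract the contribution of $R$ from the Porteous class. In \S\ref{intersection} we find the Chern character of $\Et$, which makes the formula explicit, and check the result in genus 3.

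\section{Excess and fundamental class}\label{excess}

We use the Porteous formula in the following form \cite[Thm.~14.4 and Ex.~14.4.7]{F}. For $\phi:E\to F$ of ranks $g$ and 2, the class $c_{g-1}(E^\vee-F^\vee)$ is a sum of contributions from the connected components of $\mathbb D(\phi)$. A component of codimension $g-1$ contributes its cycle. Suppose a component $S$ is regularly embedded, of codimension $l$ and with normal bundle $N$, and that $\phi|_S$ has rank 1, with kernel $K$ and cokernel $Q$. Then $S$ contributes
\[\big[c(K^\vee\otimes Q)/c(N)\big]_{g-1-l}\cap[S].\]

The set $R\cap\he^2$ has codimension at least $g$. We may therefore delete it and treat $R$ and $\he^2$ as disjoint. By \eqref{normal}, the image of $\phi^\tau|_R$ is the line bundle $M$ spanned by $x\cdot dx/x$. The cokernel is the fibre of $\omega$ at the node, which the residue trivializes up to sign. So $c_1(M)$ is the restriction of $h=c_1(\Lam)$, and
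\[c(K^\vee\otimes Q)=c((\Et)^\vee)/(1-h).\]

In the chart \eqref{chart}, $R$ is cut out by the trace $\sigma$ and the norm $s$ of $x$, which remain a regular sequence on $Y$. Replace $x$ by another branch coordinate, restricting to $cx$ on $z$ over $R$. In the conormal bundle, $s$ is then multiplied by $c^2$, and $\sigma$ by $\pm c$ modulo $s$. For instance, passing to $y$ gives $c=-u$, with norm $u^2s$ and trace $u\sigma$. Hence $c(N)=(1-h)(1-2h)$.

Let $p:Y\to B$ be the projection, and let $\omega^{[2]}$ be the first Chern class of the norm of $\omega$ from $D$ to $Y$. It has degree $2g-2$ on a hyperelliptic pencil. It vanishes on $R$, again by residues. From Theorem \ref{main} we conclude:

\begin{thm}\label{class}
On $Y$ we have
\[[\he^2]=c_{g-1}\big((\Et)^\vee-\Lam^\vee\big)-\Big[\frac{c((\Et)^\vee)}{(1-h)^2(1-2h)}\Big]_{g-3}\cap[R].\]
The closure $\he\subset B$ of the locus of smooth hyperelliptic curves has class
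\begin{equation}\label{base}
[\he]=\frac1{2g-2}\,p_*\Big(\omega^{[2]}\cdot c_{g-1}\big((\Et)^\vee-\Lam^\vee\big)\Big).
\end{equation}
\end{thm}

\section{Weighted intersection theory}\label{intersection}

\subsection{Chern classes of the weighted bundle}
Let $\Delta_i$ be the boundary components of $Y$, with local equations $s_i$. For a vector $m=(m_i)$ of nonnegative integers, put $s^m=\prod s_i^{m_i}$ and $m\Delta=\sum m_i\Delta_i$. Let $\iota_m:\Delta_m\to Y$ be the inclusion of the intersection of the $\Delta_i$ with $m_i>0$; for $m=0$ this is $Y$.

Over $\Delta_m$, the components with $s^m\mid\tau_v$ form a family of nodal curves $\cC_m$. Indeed, at a node joining such a component to another kind, $\rho_e$ is divisible by some $s_i$ with $m_i>0$, so the node persists over $\Delta_m$. Let $\bE_m$ be the Hodge bundle of $\cC_m$. Let $\Theta_m\subset\cC_m$ consist of the tail nodes with $s^m\mid\tau_w$ but $s^m\nmid\tau_w/t_e$. These are smooth points of $\cC_m$, and we let $\Psi_m$ be the sum of their cotangent lines. Only finitely many $\cC_m$ are nonempty.

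\begin{prop}\label{chern}
\[\ch(\Et)=\sum_m\iota_{m*}\Big(\ch(\bE_m-\Psi_m)\,e^{m\Delta}\prod_{m_i>0}\frac{1-e^{-\Delta_i}}{\Delta_i}\Big).\]
\end{prop}

\begin{proof}
Filter the functions with poles on the boundary by order of pole along $\Delta_1$, then along $\Delta_2$, and so on. The graded pieces are $\cO_m=\cO_{\Delta_m}(m\Delta)$. For a monomial $\tau$, the induced filtration on $\tau^{-1}\cO_Y$ has $m$-th piece $\cO_m$ if $s^m\mid\tau$, and zero otherwise.

Apply this to each coefficient in \eqref{series}. The $m$-th piece of $\cL$ is seen to be $\omega_{\cC_m}(-\Theta_m)\otimes\cO_m$. Hence, in $K$-theory,
\[[\Et]-[R^1\pi_*\cL]=\sum_m\iota_{m*}\big[(\bE_m-\Psi_m-H_m)\otimes\cO_m\big],\]
where $H_m=R^1\pi_*\omega_{\cC_m}$ is the bundle with basis the connected components of the fibres of $\cC_m$.

The isomorphism $R^1\pi_*\cL\simeq V/V'$ of Proposition \ref{free} is given by summing residues. It is therefore independent of $P$ and compatible with passing to nearby points, so the filtration of $V$ induces a global filtration of $R^1\pi_*\cL$. The generators of $V$ and $V'$ are homogeneous in the $s_i$. So the $m$-th piece of $V/V'$ is $\cO_m$ tensored with the span of the vertices of $\cC_m$ modulo the relations $[v]=[w]$ along its edges. This is $H_m\otimes\cO_m$, and the terms $H_m$ cancel. Riemann-Roch for the embeddings $\iota_m$ gives the formula.
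\end{proof}

\subsection{Passing to the base}

\begin{thm}\label{taut}
Theorem \ref{class} and Proposition \ref{chern} express $[\he^2]$ by boundary strata with $\lambda$ and $\psi$ classes, the Chern classes of $\Lam$, and $[R]$. The class \eqref{base} lies in the tautological ring of $\Mbar_g$ and can be computed there by a finite procedure.
\end{thm}

\begin{proof}
The Chern characters of $\bE_m$ and $\Psi_m$ are polynomials in the $\lambda$ and $\psi$ classes of components of the stable curve. This gives the first assertion.

For the second, order the two points. This gives a rational map $\Mbar_{g,2}\dashrightarrow Y$ of degree 2. In the chart \eqref{chart} it is given by $\sigma=x_1+x_2$, $s=x_1x_2$ and $u=y_1/x_2$. The functions $x_i,y_i$ divide $t$, so they are boundary monomials up to units. The map therefore becomes a morphism $M'\to Y$ on an iterated blowup $M'$ of $\Mbar_{g,2}$ along smooth boundary strata.

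The bundle $\Et$ is the kernel of a surjection of bundles $F^0\to F'$, so its construction commutes with this pullback, and Proposition \ref{chern} holds on $M'$ with the same proof. On $M'$, the Chern roots of $\Lam$ are $\psi_1,\psi_2$ and $\omega^{[2]}$ is $\psi_1+\psi_2$, all up to boundary divisors.

By the excess intersection formula for strata, the class to be pushed forward is thus a sum of \emph{decorated strata}. By this we mean push-forwards, from finite \'etale covers of normalized closed strata, of polynomials in the normal line bundles and in tautological classes of the components of the curve.

These push forward to decorated strata under each blowdown (compare \cite{MPS,PRSS}). Indeed, up to \'etale covers, a stratum upstairs is either the blowup of a stratum downstairs along smaller strata, or a projectivized sum of normal line bundles over one. Its normal classes are combinations of those downstairs and the exceptional class. The powers of the latter push down to Segre classes of normal bundles, and the other factors are pullbacks.

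On $\Mbar_{g,2}$ the normal classes have the form $-\psi-\psi'$. So decorated strata are tautological there, and so are their images in $\Mbar_g$.
\end{proof}

\subsection{Hyperelliptic class in genus 3}
As a check, take a general one-parameter family of genus 3. Then $\mathcal I$ is already invertible on $\Hilb$. After ordering the two points, $\Lam$ has Chern roots $\omega_1$ and $\omega_2-\Gamma$, where $\Gamma$ is the diagonal divisor. By \eqref{base}, $4[\he]$ is the degree of $\omega_1\cdot c_2((\Et)^\vee-\Lam^\vee)$. With $\bE$ in place of $\Et$, this degree is $4\kappa_1-12\lambda$.

Over each point of $\delta_1$, and for $j=1,2$, there is a divisor $\Delta$ along which the component of genus $j$ is a tail. By Proposition \ref{chern}, it multiplies $c(\bE)$ by $(1+\Delta)(1+2\Delta)^{j-1}$. Let $d=5-2j$ be the degree of $\omega$ on the other component. Then $\Delta\,h\,\omega_1=d^2-d$ and $\Delta^2\omega_1=-d$, so the corrections are $-6$ for $j=1$ and $-2$ for $j=2$. Using $\kappa_1=12\lambda-\delta_0-\delta_1$, we obtain
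\[[\he]=\kappa_1-3\lambda-2\delta_1=9\lambda-\delta_0-3\delta_1,\]
in agreement with Harris and Mumford \cite{HM}.

\end{document}
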